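# Presence and absence of absolutely continuous spectrum for S-adic tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider S-adic tilings of $\mathbb R^d$ generated by a finite family of substitutions on an arbitrary alphabet. For every recurrent directive sequence we give necessary and sufficient conditions for an absolutely continuous spectral component. It is present exactly when the sequence avoids a set of forbidden finite words, and exactly when some local observable has correlations of finite range. Consequently, a random S-adic tiling has singular spectrum as soon as one primitive product of the substitutions does. If no such product exists, every directive sequence gives a Lebesgue component. For block substitutions a finite algorithm decides between these cases. In dimension one we prove singularity for all S-adic systems in which a suitable fixed block occurs infinitely often, whatever morphisms lie between its occurrences.

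## 1. Introduction

Substitution tilings are standard models of aperiodic solids. Their diffraction splits into pure point, singular continuous and absolutely continuous parts. The last is the diffuse background usually associated with disorder. The Rudin–Shapiro substitution shows that a deterministic hierarchy can produce it too, and one would like to know exactly when this happens.

For one substitution of constant length $q$, the spectrum is described by Queffélec [13] and Bartlett [3]. Berlinkov and Solomyak [4] showed that an absolutely continuous component requires an eigenvalue of modulus $\sqrt q$. Beyond constant length, the main tool is the cocycle of Fourier matrices [1, 7]: the spectrum is singular if its top Lyapunov exponent is less than half the growth rate of volumes.

Nagai [11] extended this criterion to S-adic tilings in $\mathbb R^d$. He verified it for almost all directive sequences of binary block substitutions and asked what happens for the others. The inequality has also been used for random unimodular substitutions [16] and for a class of two-letter substitutions [14]. It is only a sufficient condition, and it must be proved anew for each family.

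In this article we prove three claims.

- **(I)** For any finite family with finite local complexity, in any dimension, the spectral type of a recurrent directive sequence is decided by its finite factors.
- **(II)** In dimension one, a single recurring block can force singular spectrum even among arbitrary morphisms.
- **(III)** For random block substitutions, the presence of absolutely continuous spectrum is algorithmically decidable.

Here "singular" includes pure point and refers to the dynamical spectrum. Singular spectrum implies singular diffraction for all weights. For a word $w=i_1\cdots i_n$ we write $\rho_w=\rho_{i_1}\circ\cdots\circ\rho_{i_n}$. The following special case illustrates (I) and (III).

**Theorem 1.1** (A special case of Corollary 3.5 and Theorem 3.13). *Let $\rho_1,\dots,\rho_N$ be substitutions in $\mathbb R^d$ with a common alphabet and finite local complexity. Suppose some product of their matrices is strictly positive. Give $\{1,\dots,N\}^{\mathbb N}$ a Bernoulli measure of full support. Exactly one of the following holds.*

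*(a) Some primitive $\rho_w$ has singular spectrum. Then almost every directive sequence gives singular spectrum.*

*(b) Every primitive $\rho_w$ has an absolutely continuous component. Then every directive sequence admits an invariant measure with a Lebesgue component.*

*For block substitutions, each of which uses every letter, a finite algorithm decides which case holds.*

The statement behind this concerns individual sequences.

**Theorem 1.2** (A special case of Theorem 3.4 and Corollary 3.5). *Consider a finite family with a common alphabet and finite local complexity.*

1. *Every directive sequence with singular spectrum has a prefix $w$ such that all directive sequences containing $w$ infinitely often have singular spectrum.*
2. *A recurrent directive sequence has an absolutely continuous component if and only if, for some invariant measure, a non-zero local observable is orthogonal to all its sufficiently distant translates.*

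Thus, for recurrent sequences, diffuse scattering always comes from the exact cancellation of correlations seen in the Rudin–Shapiro sequence. Claim (II) has the following special case.

**Theorem 1.3** (A special case of Theorem 3.10). *Let $\zeta$ be a primitive substitution with Perron–Frobenius eigenvalue $\theta>1$. Suppose its characteristic polynomial is irreducible and has no root of modulus $\sqrt\theta$. There is $K$ such that every S-adic subshift whose directive sequence contains $\zeta^K$ infinitely often has singular spectrum.*

The other morphisms need only be non-erasing. Without the recurring block the conclusion fails even on two letters: by Guenais [10], the flat Littlewood polynomials of [12] give Morse systems with a Lebesgue component.

The proofs use no Lyapunov exponents. We magnify the spectrum near a frequency where it is absolutely continuous, so that it looks flat. We choose this frequency so that all nearby supertiles scatter almost in phase. The flat spectrum then passes to the scaling limit.

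The form of our result was suggested by Remling's theorem on right limits of Jacobi matrices [15], though we use nothing from its proof. For scalar Riesz products, the principle that infinitely many non-flat factors force singularity goes back to Bourgain [6]. The weight matrices of Section 3.4 follow [13], and the idea of finding the modulus $\sqrt\theta$ at frequency zero comes from [4].

We do not classify non-recurrent sequences. Example 3.6 shows that their spectral type is not determined by the words that occur in them infinitely often.

Section 2 fixes notation and background. In Section 3 we prove a theorem on scaling limits and then claims (I), (II) and (III). One estimate is deferred to an appendix.

## 2. General background

### 2.1. Notations

We write $e(x)=e^{2\pi ix}$. The Lebesgue measure of $E$ is $|E|$, and $B_r$ is the closed ball of radius $r$ about $0$. A *directive sequence* is an element $\omega=i_1i_2\cdots$ of $\{1,\dots,N\}^{\mathbb N}$, and $\sigma$ is the shift. The sequence is *recurrent* if each of its prefixes occurs in it infinitely often.

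### 2.2. Tilings and substitutions

We follow the setting of [11]. A *tile* is a labelled compact subset of $\mathbb R^d$ that is the closure of its interior. We require its boundary to have measure zero.

Let $\mathcal A$ be a finite set of prototiles. A *substitution* $\rho$ has a linear expansion $\phi$ with $\|\phi^{-1}\|<1$, and subdivides each $\phi(P)$, $P\in\mathcal A$, into translates of prototiles. It acts on tilings, and $\rho(\mathcal T+s)=\rho(\mathcal T)+\phi s$. The entry $M_{ab}$ of its matrix counts the tiles of type $a$ in $\rho(b)$.

Fix substitutions $\rho_1,\dots,\rho_N$ on $\mathcal A$, with expansions $\phi_i$ and matrices $M_i$. Let $\Omega$ be the space of tilings all of whose finite patches occur, up to translation, in some $\rho_w(P)$. We assume *finite local complexity*: up to translation, there are finitely many such patches of each bounded diameter. Then $\Omega$ is compact in the local matching topology, $\mathbb R^d$ acts by $T_s\mathcal T=\mathcal T-s$, and each $\rho_i:\Omega\to\Omega$ is continuous.

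The S-adic tilings belonging to $\omega$ form the compact invariant set
$$\Omega_\omega=\bigcap_{n\ge1}\rho_{i_1\cdots i_n}(\Omega).$$

A *hierarchy* for $\omega$ is a sequence $(\mathcal T_0,\mathcal T_1,\dots)$ in $\Omega$ with $\mathcal T_{n-1}=\rho_{i_n}(\mathcal T_n)$. Put $A_n=\phi_{i_1}\cdots\phi_{i_n}$, so that $\|A_n^{-1}\|\to0$. The group $\mathbb R^d$ acts on hierarchies by $\mathcal T_n\mapsto\mathcal T_n-A_n^{-1}s$. We do not assume recognizability.

### 2.3. Invariant measures and patch frequencies

Let $\mathcal M(\omega)$ be the set of invariant probability measures on $\Omega_\omega$. The space of hierarchies is compact and maps onto $\Omega_\omega$. By averaging, each $\mu\in\mathcal M(\omega)$ therefore lifts to an invariant measure on hierarchies.

If a fixed word with strictly positive matrix occurs infinitely often in $\omega$, then $\mathcal M(\omega)$ is a single point. This is the standard consequence of Birkhoff's contraction theorem and the van Hove property of supertiles; see [5, 9, 11]. In particular, if $\rho_w$ is primitive, then $\mathcal M(w^\infty)$ consists of the usual measure for $\rho_w$.

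### 2.4. Spectrum, diffraction and white noise

For a probability-preserving $\mathbb R^d$-action, the spectral measure of $f\in L^2$ is the measure whose integral against $\xi\mapsto e(\xi\cdot s)$ is $\langle f\circ T_s,f\rangle$. The action has *a.c. multiplicity at least $m$* if its absolutely continuous part has multiplicity at least $m$ on a set of positive Lebesgue measure.

**Definition 2.1.** A directive sequence $\omega$ is *singular* if every $\mu\in\mathcal M(\omega)$ has singular spectrum. A word is *forbidden* if every directive sequence containing it infinitely often is singular.

Any word containing a forbidden word is forbidden. If $\omega$ is singular, then every tiling in $\Omega_\omega$ with patch frequencies has singular diffraction, by Dworkin's argument [2].

Let $\mathcal C$ be a finite set of marks. Let $\Lambda\subset\mathbb R^d\times\mathcal C$ be a stationary random set whose points are uniformly separated. A *local function* is a function
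$$F_u(\Lambda)=\sum_{(y,a)\in\Lambda}u_a(-y),$$
where each $u_a\in L^2(\mathbb R^d)$ has compact support.

Fix a smooth $\psi\ge0$, supported in $B_1$, with $\int\psi^2=1$. Put
$$\hat\psi(\xi)=\int\psi(s)e(\xi\cdot s)\,ds,\qquad \kappa(s)=\int|\hat\psi(\xi)|^2e(\xi\cdot s)\,d\xi .$$
Then $\kappa$ vanishes outside $B_2$, and $\int\kappa>0$.

**Definition 2.2.** A *white noise of order $m$* is a family of local functions $F^1,\dots,F^m$ with
$$\langle F^i\circ T_s,F^j\rangle=\delta_{ij}\,\kappa(s)\qquad(s\in\mathbb R^d).$$
If no order is mentioned, it is one.

Since $\hat\psi\ne0$ almost everywhere, such a family gives a Lebesgue component of multiplicity $m$.

To apply this to $\Omega$, choose a control point in the interior of each prototile. Mark the control point of each tile $P$ by its *collared type*, the translation class of $P$ together with the tiles meeting $P+B_2$. There are finitely many collared types, and the resulting marked set $\Lambda(\mathcal T)$ depends continuously on $\mathcal T$. If a measure carries a white noise, then the control points of some collared type have a non-zero absolutely continuous diffraction component.

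## 3. Main results

### 3.1. White noise in scaling limits

The theorem of this section underlies both (I) and (II). In the applications, the $k$-th system below is a rescaled deep level of a hierarchy.

**Setting 3.1.** Fix a finite set $\mathcal C$, a number $R>0$ and integers $m,p\ge1$. For each $k$, let $(X_k,\mu_k,T)$ be a probability-preserving $\mathbb R^d$-action. Let $x\mapsto\mathcal T_k(x)$ be a measurable map to tilings, with $\mathcal T_k(T_sx)=\mathcal T_k(x)-s$.

The tiles are translates of prototiles $P_{k,a}$, labelled by $a\in\mathcal C$, with $B_{1/R}\subset P_{k,a}\subset B_R$. Put
$$\Lambda_k(x)=\{(y,a):P_{k,a}+y\in\mathcal T_k(x)\}.$$
Almost surely the origin lies in exactly one tile, whose translation vector we call $y_k(x)$. Let $\mathcal V_k\subset L^2(\mu_k)$ be the closed subspace of functions that depend only on the label and position of this tile.

We make three assumptions.

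**(S1)** $\Lambda_k$ converges in distribution, for the vague topology, to a marked set $\Lambda$.

**(S2)** There are homomorphisms $J_k:\mathbb Z^p\to\mathbb R^d$ converging to an injective homomorphism $J$. For each $r$ there is a finite set $I_r\subset\mathbb Z^p$, independent of $k$, such that any two points of $\Lambda_k(x)$ at distance at most $r$ differ by an element of $J_k(I_r)$.

**(S3)** There are sets $E_k\subset\mathbb R^d$ of finite positive measure and functions $g_k,h_k\in L^2(\mu_k;\mathbb C^m)$ such that
$$\langle g_k^i\circ T_s,g_k^j\rangle=\delta_{ij}\int_{E_k}e(\xi\cdot s)\,d\xi,\tag{3.1}$$
and:

- (a) $|E_k\,\triangle\,(E_k+\xi)|=o(|E_k|)$ for each $\xi$;
- (b) $\big\|\int\psi(s)^2|g_k\circ T_s|^2\,ds-m|E_k|\big\|_{L^1}=o(|E_k|)$;
- (c) $\|g_k-h_k\|_2^2=o(|E_k|)$, and $h_k\circ T_s\in\mathcal V_k^m$ for $|s|\le1$.

**Theorem 3.2.** *In Setting 3.1, $\Lambda$ carries a white noise of order $m$.*

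*Proof.* Let $n_{k,a}$ and $n_a$ be the intensities of the mark $a$ in $\Lambda_k$ and $\Lambda$. By (S1) and uniform separation, $n_{k,a}\to n_a$. Let $Y_k\subset X_k$ be the set where the tile at the origin has a label $a$ with $n_a=0$. Then $\mu_k(Y_k)\to0$.

*Step 1: localization in frequency.* For $t\in\mathbb R^d$ put
$$U_{k,t}=\int\psi(s)e(-t\cdot s)\,g_k\circ T_s\,ds,\qquad V_{k,t}=\int\psi(s)e(-t\cdot s)\,h_k\circ T_s\,ds .$$
By (c), $V_{k,t}\in\mathcal V_k^m$. By (3.1),
$$\langle U^i_{k,t}\circ T_s,U^j_{k,t}\rangle=\delta_{ij}\,e(t\cdot s)\int|\hat\psi(\xi)|^2\,1_{E_k}(t+\xi)\,e(\xi\cdot s)\,d\xi .\tag{3.2}$$
In particular $\|U_{k,t}\|^2\le m$. Define
$$\Delta_k(t)=\|U_{k,t}-V_{k,t}\|^2+\|1_{Y_k}U_{k,t}\|^2+\int|\hat\psi(\xi)|^2\big(1-1_{E_k}(t+\xi)\big)\,d\xi .$$

We claim that the mean of $\Delta_k$ over $E_k$ tends to zero. Plancherel's theorem in $t$, applied at each fixed $x$, gives
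$$\int_{\mathbb R^d}\|U_{k,t}-V_{k,t}\|^2\,dt=\|g_k-h_k\|^2=o(|E_k|).$$
In the same way, using (b),
$$\int_{\mathbb R^d}\|1_{Y_k}U_{k,t}\|^2\,dt=\int_{Y_k}\int\psi(s)^2|g_k\circ T_s|^2\,ds\,d\mu_k\le m|E_k|\,\mu_k(Y_k)+o(|E_k|).$$
The mean of the third term tends to zero by (a) and dominated convergence. This proves the claim.

*Step 2: a frequency at which the tiles are in phase.* Let $z\in\mathbb Z^p\setminus\{0\}$, and let $c_k$ be the mean of $e(t\cdot J_kz)$ over $t\in E_k$. Since $Jz\ne0$, there is $\xi$ with $e(\xi\cdot Jz)=-1$. By (a), $c_k(1-e(\xi\cdot J_kz))\to0$, so $c_k\to0$.

Let $v_1,\dots,v_p$ be the standard basis of $\mathbb Z^p$. By Weyl's criterion, the point $(t\cdot J_kv_j)_{j\le p}$, with $t$ uniform in $E_k$, becomes equidistributed in $\mathbb R^p/\mathbb Z^p$.

Fix $\delta>0$. The proportion of $t\in E_k$ for which this point is $\delta$-close to $0$ has a positive limit. By Step 1, the proportion with $\Delta_k(t)>\delta$ tends to zero. Letting $\delta$ decrease slowly, we find $t_k\in E_k$ such that
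$$\Delta_k(t_k)\to0,\qquad e(t_k\cdot J_kz)\to1\quad\text{for every }z\in\mathbb Z^p.\tag{3.3}$$

*Step 3: moving this frequency to zero.* Put $\chi_k(x)=e(t_k\cdot y_k(x))$. Fix $s$. The vectors $y_k(T_sx)+s$ and $y_k(x)$ are points of $\Lambda_k(x)$ at distance at most $|s|+2R$. By (S2) and (3.3),
$$\chi_k(T_sx)=e(-t_k\cdot s)\,\chi_k(x)\,(1+o(1))$$
uniformly in $x$.

Define $F_k=\chi_k\,(1-1_{Y_k})\,V_{k,t_k}\in\mathcal V_k^m$. By (3.3), $\|F_k-\chi_kU_{k,t_k}\|\to0$. Together with (3.2), this shows that $\|F_k\|$ is bounded and that
$$\langle F_k^i\circ T_s,F_k^j\rangle\to\delta_{ij}\,\kappa(s)\qquad\text{for every }s.\tag{3.4}$$

*Step 4: passage to the limit.* Since $F_k\in\mathcal V_k^m$, we can write $F_k=F_{u_k}(\Lambda_k)$ with $u_{k,a}\in L^2(P_{k,a};\mathbb C^m)$. Here $u_{k,a}=0$ if $n_a=0$, and
$$\|F_k\|^2=\sum_an_{k,a}\|u_{k,a}\|^2 .$$
So each sequence $(u_{k,a})_k$ is bounded in $L^2(B_R)$. Along a subsequence, $u_{k,a}\to u_a$ weakly for all $a$. Put $F=F_u(\Lambda)$.

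For $\varphi\in C_c(\mathbb R^d)$ we have
$$\int\varphi(s)\,F_u\circ T_s\,ds=F_{u^\varphi},\qquad u_a^\varphi(y)=\int\varphi(s)u_a(y+s)\,ds .$$
The functions $u_{k,a}^\varphi$ are equicontinuous and have a common compact support. They converge pointwise, hence uniformly, to $u_a^\varphi$.

For continuous compactly supported $v$, the function $F_v$ is bounded and continuous on the space of $(1/R)$-separated marked sets. By (S1), therefore,
$$\langle F^i_{u_k^\varphi},F^j_{u_k^{\varphi'}}\rangle\to\langle F^i_{u^\varphi},F^j_{u^{\varphi'}}\rangle\qquad(\varphi,\varphi'\in C_c(\mathbb R^d)).$$
By (3.4) and dominated convergence, the left side also tends to
$$\delta_{ij}\iint\varphi(s)\overline{\varphi'(s')}\,\kappa(s-s')\,ds\,ds'.$$
Since $\varphi$ and $\varphi'$ are arbitrary, the continuous function $s\mapsto\langle F^i\circ T_s,F^j\rangle$ equals $\delta_{ij}\kappa$. ∎

The next lemma produces the data in (S3).

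**Lemma 3.3.** *Let $(X,\mu,T)$ have a.c. multiplicity at least $m$. There are an invariant probability measure $\mu'\ll\mu$, a set $E$ of finite positive measure and $g\in L^2(\mu';\mathbb C^m)$ with the following property.*

*Let $A_n$ be invertible linear maps with $\|A_n^{-1}\|\to0$. Then the actions $s\mapsto T_{A_ns}$, the sets $E_n=A_n^{\mathsf T}E$ and the functions $g_n=|\det A_n|^{1/2}g$ satisfy (3.1), (a) and (b). In (a) the estimate is locally uniform in $\xi$.*

*Proof.* By the spectral multiplicity theorem there are $E$ and $\tilde g\in L^2(\mu;\mathbb C^m)$ satisfying (3.1). Let $q$ be the conditional expectation of $|\tilde g|^2/(m|E|)$ on the invariant $\sigma$-algebra. Put $\mu'=q\mu$, and $g=q^{-1/2}\tilde g$ on $\{q>0\}$.

Since $q$ is invariant, $g$ satisfies (3.1) for $\mu'$. The conditional expectation of $|g|^2$ on the invariant sets is now the constant $m|E|$.

A change of variables gives (3.1) for $g_n$. The ratio in (a) is $|E\,\triangle\,(E+(A_n^{\mathsf T})^{-1}\xi)|/|E|$, which tends to zero locally uniformly.

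For (b), consider the operators $f\mapsto\int\psi(s)^2f\circ T_{A_ns}\,ds$. Their spectral multipliers $\widehat{\psi^2}(A_n^{\mathsf T}\xi)$ equal $1$ at $\xi=0$ and tend to $0$ elsewhere. So they converge strongly to the conditional expectation on invariant sets, in $L^2$ and hence in $L^1$. Apply this to $f=|g|^2$. ∎

### 3.2. The criterion for S-adic tilings

We return to the family of Section 2.2. No primitivity is assumed.

**Theorem 3.4.** *Let $\omega$ be a directive sequence. Suppose that each prefix of $\omega$ occurs infinitely often in some directive sequence that admits an invariant measure of a.c. multiplicity at least $m$. Then some $\mu\in\mathcal M(\omega)$ carries a white noise of order $m$.*

*In particular, if no measure in $\mathcal M(\omega)$ carries a white noise, for instance if $\omega$ is singular, then $\omega$ has a forbidden prefix.*

*Proof.* Fix $k$, and let $w_k$ be the prefix of length $k$. Take a sequence $\omega'$ containing $w_k$ infinitely often and a measure in $\mathcal M(\omega')$ of a.c. multiplicity at least $m$. Lemma 3.3 gives $\mu'\in\mathcal M(\omega')$, $E$ and $g$.

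Choose $r$ and a function $h$, depending only on the tiles meeting $B_r$, with $\|g-h\|^2\le|E|/k$. Lift $\mu'$ to the space $X_k$ of hierarchies for $\omega'$, and regard $g$ and $h$ as functions of $\mathcal T_0$. Let $A_n$ be the maps of Section 2.2 for $\omega'$.

Now choose $n$ so large that $A_n^{-1}B_r\subset B_1$, and that the errors in (b), and in (a) for $|\xi|\le k$, are at most $|E_n|/k$. We can also require that $\sigma^n\omega'$ begins with $w_k$.

Let $\mathbb R^d$ act on $X_k$ by $s\mapsto T_{A_ns}$. The $k$-th tiling map of Setting 3.1 is the level $\mathcal T_n$, with tiles labelled by their collared types and positioned by their control points. The $k$-th data in (S3) are $A_n^{\mathsf T}E$, $|\det A_n|^{1/2}g$ and $|\det A_n|^{1/2}h$.

The function $h$ is determined by the tiles of $\mathcal T_n$ meeting $B_1$. So its translates by $|s|\le1$, for the rescaled action, are determined by the collared tile at the origin. This gives (S3).

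By finite local complexity, the differences of control points within tilings of $\Omega$ generate a finitely generated subgroup of $\mathbb R^d$. This group is free. Taking $J_k=J$ to be an isomorphism from $\mathbb Z^p$ onto it gives (S2).

Finally, the law of $\mathcal T_n$ is an invariant measure $\nu_k$ on $\rho_{w_k}(\Omega)$. Along a subsequence, $\nu_k$ converges to an invariant measure $\mu$ supported on $\bigcap_k\rho_{w_k}(\Omega)=\Omega_\omega$. This gives (S1), and Theorem 3.2 applies.

The last assertion is the contrapositive of the case $m=1$. ∎

**Corollary 3.5.**

1. *For recurrent $\omega$ the following are equivalent: $\omega$ is not singular; $\omega$ has no forbidden factor; some $\mu\in\mathcal M(\omega)$ carries a white noise. If these hold and $\mathcal M(\omega)$ is a single point, its absolutely continuous part is Lebesgue, with constant multiplicity.*
2. *Let $\nu$ be an ergodic shift-invariant measure on directive sequences. If some forbidden word has positive measure, then $\nu$-almost every sequence is singular. Otherwise every sequence in the support of $\nu$ admits a white noise.*
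3. *The dichotomy (a), (b) of Theorem 1.1 holds.*
4. *If almost every sequence is singular for every ergodic $\nu$, then every sequence is singular.*

*Proof.* (1) A non-singular recurrent sequence has no forbidden factor, by definition. A sequence without forbidden factors admits a white noise by Theorem 3.4, and a white noise has absolutely continuous spectrum.

For the last statement, suppose the multiplicity is at least $m$ on a set of positive measure. Theorem 3.4, with $\omega'=\omega$, shows that it is at least $m$ almost everywhere.

(2) Almost every sequence contains each word of positive measure infinitely often. This gives the first case. In the second, apply Theorem 3.4.

(3) If a primitive $\rho_w$ has singular spectrum, then $w^\infty$ has a forbidden prefix, and (2) applies.

Otherwise, let $w_0$ have a strictly positive matrix, and let $v$ be any word. The matrix of $w=w_0vw_0$ is strictly positive, so $w^\infty$ is not singular. It contains $v$ infinitely often, so $v$ is not forbidden. Theorem 3.4 then applies to every sequence.

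(4) Suppose $\omega$ is not singular. The limit points of $(\sigma^n\omega)$ form a non-empty subshift without forbidden factors. It supports an ergodic measure, and by (2) this contradicts the hypothesis. ∎

This proves Theorem 1.2; in its second part, note that a compactly supported correlation function has an absolutely continuous Fourier transform. Part (4) addresses the question at the end of [11, Section 3]: an almost sure singularity theorem that holds for all ergodic measures automatically holds for all directive sequences.

**Example 3.6** (Recurrence is needed). Let $\rho$ be the Rudin–Shapiro substitution
$$1\mapsto12,\qquad2\mapsto13,\qquad3\mapsto42,\qquad4\mapsto43 .$$
Let $r$ equal $+1$ on the letters $1,2$ and $-1$ on $3,4$. Its spectral measure is Lebesgue measure [13]. On $\{1,2,3,4\}\times\{0,1\}$ define
$$\alpha(a,\varepsilon)=(\rho(a)_0,\varepsilon)(\rho(a)_1,0),$$
$$\beta(a,0)=(\rho(a)_0,1)(\rho(a)_1,1),\qquad\beta(a,1)=(1,1)(2,1).$$

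Consider $\omega=\beta\alpha^{n_1}\beta\alpha^{n_2}\cdots$. The position of a site in its supertiles is a sequence $z$ of binary digits, which are independent and uniform under any invariant measure. The $j$-th $\beta$ overwrites the ancestor of the site exactly when the $n_j$ digits belonging to the following run of $\alpha$'s all vanish. These events are independent and have probabilities $2^{-n_j}$.

If $\sum2^{-n_j}=\infty$, almost every site is overwritten, so its letter is a function of $z$. The system is a factor of the dyadic odometer and has pure point spectrum.

If $\sum2^{-n_j}<\infty$, the set $D$ of those $z$ that are never overwritten has positive measure. Applying the overwriting rule to the Rudin–Shapiro system gives a measure in $\mathcal M(\omega)$. For this measure, the sign of the letter at the origin is $r\,1_D(z)+f(z)$ for some bounded $f$. The first term is non-zero. It has absolutely continuous spectral measure, because $1_D$ is an $L^2$-limit of sums of eigenfunctions. The second term has discrete spectral measure.

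So $n_j=\lceil\log_2(j+1)\rceil$ gives a singular sequence and $n_j=j$ does not. The same words occur infinitely often in both.

### 3.3. One-dimensional systems with arbitrary morphisms

Let $\zeta$ be a primitive symbolic substitution with matrix $M$ and Perron–Frobenius eigenvalue $\theta>1$. Its *self-similar flow* is the tiling flow whose tile lengths form a left Perron–Frobenius eigenvector.

**Proposition 3.7.** *Suppose the self-similar flow carries a white noise, the tiles being marked by their neighbourhoods of some fixed radius. Then $M$ has an eigenvalue of modulus $\sqrt\theta$.*

The proof is in the appendix. With Theorem 3.4 it gives a simple source of forbidden words for families on intervals with positive expansion factors. If $\rho_w$ is primitive and has no eigenvalue of modulus $\sqrt{\theta_w}$, then a power of $w$ is forbidden.

**Example 3.8.** Let $\rho_1$ be the Rudin–Shapiro substitution, and let $\rho_2$ be obtained from it by exchanging the names of the letters $3$ and $4$. Both have a Lebesgue component. Their product $\rho_1\circ\rho_2$ is
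$$1\mapsto1213,\qquad2\mapsto1243,\qquad3\mapsto4243,\qquad4\mapsto4213 .$$
Its matrix is primitive, with rank $2$ and trace $5$, so its eigenvalues are $4,1,0,0$. Hence almost every random mixture of $\rho_1$ and $\rho_2$ has singular spectrum.

We now drop the assumption of common prototiles.

**Setting 3.9.** Let $\tau_n:\mathcal A_n\to\mathcal A_{n-1}^+$, $n\ge1$, be any non-erasing morphisms between finite alphabets. Give the letters of $\mathcal A_0$ any positive lengths $\ell_0$, and let $\ell_n(a)$ be the total length of $\tau_1\cdots\tau_n(a)$.

Subdivision by $\tau_n$ maps tilings of $\mathbb R$ with lengths $\ell_n$ to tilings with lengths $\ell_{n-1}$. Let $\Omega_\tau$ be the set of level-zero tilings that arise by subdivision from every level. It contains the suspension flow of the S-adic subshift. For $\ell_0\equiv1$, singularity of this flow is equivalent to singularity of the shift.

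We say that $\tau$ *contains $\zeta^K$ infinitely often* if, for infinitely many $n$, some composition $\tau_{n+1}\cdots\tau_{n'}$ equals $\zeta^K$.

**Theorem 3.10.** *Let $\zeta$ be primitive with $\theta>1$, and let its characteristic polynomial be an irreducible polynomial times a power of $x$. Suppose that $M$ has no eigenvalue of modulus $\sqrt\theta$, or that the self-similar flow of $\zeta$ has singular spectrum.*

*Then there is $K$ such that, whenever $\tau$ contains $\zeta^K$ infinitely often, every invariant probability measure on $\Omega_\tau$ has singular spectrum, for every $\ell_0$.*

*Proof.* Suppose not. For each large $k$ there is then a system with an absolutely continuous component that contains $\zeta^{2k}$ infinitely often. Regrouping the morphisms, we may assume that these occurrences are disjoint and that each consists of $2k$ steps equal to $\zeta$.

Let $n$ range over the middle levels of the occurrences, and put $A_n=\frac13\min_a\ell_n(a)$. The minimal length never decreases, and it at least doubles at each occurrence. Hence $A_n\to\infty$.

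We proceed as in the proof of Theorem 3.4. Apply Lemma 3.3, approximate $g$ by a function $h$ of finitely many tiles, lift the measure to hierarchies, and take $n$ large. The $k$-th tiling map is the level-$n$ tiling scaled by $A_n^{-1}$.

Mark each tile by its letter and those of its two neighbours. Place its control point at distance $1$ from its left end. All scaled lengths are at least $3$, so the marked tile at the origin determines the tiles meeting $B_2$. This gives (S3).

The scaled length vector $\ell^{(k)}$ is proportional to $\ell_{n-k}M^k$. By the Perron–Frobenius theorem, $\ell^{(k)}$ converges to the left eigenvector $\ell$ with minimal entry $3$.

The label sequence at level $n$ is a concatenation of words $\zeta^k(a)$. As $k\to\infty$, the frequency of any fixed word in such concatenations converges uniformly to its frequency for $\zeta$. So (S1) holds, and the limit is the self-similar flow of $\zeta$.

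For (S2), let $W$ be the row space of $M^k$ for large $k$. It is a rational invariant subspace, on which the characteristic polynomial of $M$ is the given irreducible factor. Choose a basis $b^1,\dots,b^p$ of $W$ consisting of integer vectors, and write
$$\ell^{(k)}=\sum_js_j^{(k)}b^j,\qquad\ell=\sum_js_jb^j .$$
Put $J_kz=s^{(k)}\cdot z$ and $Jz=s\cdot z$, so that $J_k\to J$. The tile $a$ has length $J_k(b^1_a,\dots,b^p_a)$, which gives the finite sets $I_r$.

The vector $s$ is an eigenvector of a rational matrix with irreducible characteristic polynomial. The rational vectors orthogonal to $s$ form a proper subspace invariant under the transposed matrix, so this subspace is zero. Thus $J$ is injective.

By Theorem 3.2, the self-similar flow carries a white noise. In view of Proposition 3.7, this contradicts either hypothesis. ∎

**Example 3.11.** Choose morphisms independently, with positive probabilities, from any countable family on a fixed alphabet. If one finite product satisfies the hypotheses of Theorem 3.10, the spectrum is almost surely singular. Any irreducible Pisot substitution will do. No integrability, unimodularity or recognizability is required.

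For instance, take the elementary morphisms on $q\ge2$ letters that send one letter $j$ to $ij$, with $i\ne j$, and fix the others. Their products include the Arnoux–Rauzy morphisms, and hence the $q$-th power of the $q$-bonacci substitution, which is irreducible Pisot. So their random products have singular spectrum for every $q$.

### 3.4. An algorithm for block substitutions

**Setting 3.12.** All prototiles are labelled unit cubes. Each $\phi_i$ is diagonal with integer entries at least $2$, and $D_w=\phi_w([0,1)^d)\cap\mathbb Z^d$. We assume that each $\rho_i$ uses every letter and that some word $w_0$ has a strictly positive matrix. Let $\mathcal P$ be the set of sequences containing $w_0$ infinitely often.

The space $\Omega_\omega$ is the suspension of a $\mathbb Z^d$-subshift, and one action is singular if and only if the other is. For $\omega\in\mathcal P$ let $\mu_\omega$ be the unique invariant measure of the subshift. It gives positive frequency to every letter. By uniqueness, it depends continuously on $\omega\in\mathcal P$. Define matrices
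$$\eta_\omega(k)_{ab}=\mu_\omega(x_0=a,\ x_k=b)\qquad(k\in\mathbb Z^d).$$
Let $Z_\omega$ be the real span of the matrices $\eta_\omega(k)+\eta_\omega(k)^{\mathsf T}$ with $k\ne0$, and put $Z=\sum_{\omega\in\mathcal P}Z_\omega$.

**Theorem 3.13.**

1. *A recurrent $\omega\in\mathcal P$ is singular if and only if $Z_\omega$ contains a positive definite matrix.*
2. *Case (a) of Theorem 1.1 holds if and only if $Z$ contains a positive definite matrix.*
3. *A rational basis of $Z$ can be computed from the substitutions. Hence the condition in (2) is decidable.*

*Proof.* Write $\langle G,H\rangle=\sum G_{ab}H_{ab}$. By separation of convex sets, a space of real symmetric matrices contains no positive definite matrix exactly when it is orthogonal to a non-zero positive semidefinite one.

Let $\mathcal G_\omega$ be the set of real positive semidefinite $G$ with
$$\langle G,\eta_\omega(k)\rangle=\delta_{k,0}\qquad\text{for all }k .$$
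Since $\eta_\omega(0)$ is diagonal with positive entries, $\mathcal G_\omega\ne\emptyset$ exactly when $Z_\omega$ contains no positive definite matrix.

The measure $\mu_{w\omega}$ is the law of $\rho_w(x')$ shifted by $f$, where $x'$ has law $\mu_\omega$ and $f$ is independent and uniform in $D_w$. Let $C_{w,f}$ be the zero-one matrix of the map $b\mapsto\rho_w(b)_f$. Then
$$\eta_{w\omega}(k)=\frac1{\#D_w}\sum_{f\in D_w}C_{w,f}\,\eta_\omega(j)\,C_{w,f'}^{\mathsf T},\qquad\text{where }k+f=\phi_wj+f',\ f'\in D_w.\tag{3.5}$$

(1) Suppose $G\in\mathcal G_\omega$, and write $G=\sum_jc_jc_j^{\mathsf T}$. The spectral measures of the functions $c_j(x_0)$ add up to Lebesgue measure, so $\omega$ is not singular.

Conversely, let $g$ be a real unit vector with absolutely continuous spectral measure. Let $w$ be the prefix of $\omega$ of length $n$, and represent $\mu_\omega$ by a pair $(x',f)$ as above. Let $g_n=W_{x_0'}(f)$ be the conditional expectation of $g$ given $(x_0',f)$. A function of finitely many sites is determined by $(x'_0,f)$ unless $f$ is near the boundary of $D_w$. Hence $\|g-g_n\|\to0$.

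Put
$$G_n(a,b)=\frac1{\#D_w}\sum_fW_a(f)W_b(f).$$
Translation by $\phi_wk$ preserves $f$ and shifts $x'$ by $k$. By the Riemann–Lebesgue lemma,
$$\langle G_n,\eta_{\sigma^n\omega}(k)\rangle=\langle g\circ T_{\phi_wk},g\rangle+o(1)\to\delta_{k,0}.$$
Take a subsequence with $\sigma^n\omega\to\omega$. The case $k=0$ shows that the positive semidefinite matrices $G_n$ are bounded along it. Any limit point lies in $\mathcal G_\omega$.

(2) If $Z$ contains no positive definite matrix, then $\mathcal G_\omega\neq\emptyset$ for all $\omega\in\mathcal P$. By the first part of (1), which did not use recurrence, case (a) fails.

Conversely, suppose (b) holds. By (1), $\mathcal G_\omega\ne\emptyset$ for almost every $\omega$. We find one matrix that belongs to all these sets. Put
$$L_wG=\frac1{\#D_w}\sum_fC_{w,f}^{\mathsf T}\,G\,C_{w,f}.$$
This map does not increase the maximum norm. By (3.5), $L_w\mathcal G_{w\omega}\subset\mathcal G_\omega$.

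Choose $C$ such that, with positive probability, $\mathcal G_\omega$ has an element of norm at most $C$. Let $\varepsilon>0$. By compactness there is $G^0$, of norm at most $C$, such that $\operatorname{dist}(G^0,\mathcal G_\omega)\le\varepsilon$ with positive probability. This event is closed in $\mathcal P$, hence measurable. By the martingale convergence theorem, it has conditional probability at least $1-\varepsilon$ on some cylinder $[w]$.

Since the measure is Bernoulli, $G^\varepsilon=L_wG^0$ satisfies $\operatorname{dist}(G^\varepsilon,\mathcal G_\omega)\le\varepsilon$ with probability at least $1-\varepsilon$. Let $G$ be a limit point of $G^\varepsilon$ along $\varepsilon=2^{-j}$. By the Borel–Cantelli lemma, $G\in\mathcal G_\omega$ for almost every $\omega$. By continuity this holds for all $\omega\in\mathcal P$. So $Z$ contains no positive definite matrix.

(3) Put $\omega^0=w_0^\infty$. We first compute $\eta_{\omega^0}(k)$ for $k\in\{-1,0,1\}^d$. The matrix $\eta_{\omega^0}(0)$ is given by the Perron–Frobenius vector of $w_0$, which is rational.

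For $k\ne0$, use (3.5) with $w=w_0$. It involves $\eta_{\omega^0}(k)$ itself with total weight at most $1/2$, and otherwise only values at vectors of smaller support. Each map $H\mapsto C_{w,f}HC_{w,f'}^{\mathsf T}$ has $\ell^1$ operator norm at most one. So, by induction on the support, these matrices are the unique solutions of rational linear systems.

Next put $\Xi_\omega(k)=(\eta_\omega(k+v))_{v\in\{0,1\}^d}$. By (3.5) there are explicit rational linear maps $K_{i,f}$ with
$$\Xi_{i\omega}(\phi_ik+f)=K_{i,f}\,\Xi_\omega(k)\qquad(f\in D_i).$$
Divide $\mathbb Z^d$ into classes. Each point of $\{-1,0\}^d$ is a class, and the remaining points form one more. The class of $\phi_ik+f$ depends only on $i$, $f$ and the class of $k$.

For a class $c$, let $W_c$ be the span of all $\Xi_\omega(k)$ with $k\in c$ and $\omega\in\mathcal P$. The sequences $w\omega^0$ are dense in $\mathcal P$, and repeated division by $\phi_{w_0}$ takes every $k$ into $\{-1,0\}^d$. Hence $(W_c)$ is the smallest family of subspaces that contains the vectors $\Xi_{\omega^0}(k)$, $k\in\{-1,0\}^d$, in their classes, and is closed under the maps $K_{i,f}$ between classes.

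The dimensions are bounded, so this family is found in finitely many steps. The space $Z$ is spanned by the symmetrized $v=0$ components of the $W_c$ with $c\ne\{0\}$. Whether a rational subspace contains a positive definite matrix is decidable by Tarski's theorem. ∎

**Remark 3.14.** Case (b) occurs for the families
$$(j,\varepsilon)\mapsto(0,\varepsilon H_{0j})(1,\varepsilon H_{1j}),$$
where $H$ ranges over $2\times2$ Hadamard matrices; compare [8]. On functions odd in $\varepsilon$, their Fourier matrices are $\sqrt2$ times unitary matrices.

We do not know whether the dichotomy of Theorem 1.1 is decidable for general prototiles. Nor do we know whether the assumption on the factorization of the characteristic polynomial can be removed from Theorem 3.10.

## Appendix: the proof of Proposition 3.7

Lift the invariant measure to hierarchies, so that each tiling is divided into supertiles of every level $n$. Let $F$ be the white noise, and put
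$$\Phi(s)=\int_0^sF(\mathcal T-y)\,dy .$$
Since $\kappa$ has compact support,
$$\mathbb E|\Phi(s)|^2\le C|s|,\qquad\lim_{s\to\infty}\frac{\mathbb E|\Phi(s)|^2}{s}=\int\kappa>0.\tag{A.1}$$
Constants below do not depend on $n$ or on the tiling.

Because $F$ is local, the increments of $\Phi$ over intervals of bounded length are bounded. Moreover, the increment between two points of a supertile is determined, up to $O(1)$, by the level, the type and the relative positions of the points.

For each $n$ and $a$, fix one supertile of level $n$ and type $a$. Let $f_n(a)$ be the increment of $\Phi$ across it. Let $o_n(a)$ be the mean of $|\Phi(s)-\Phi(s')|$ over pairs of its points. As row vectors,
$$f_{n+1}=f_nM+O(1).\tag{A.2}$$

We first show that $f_n=O(\theta^{n/2})$. The probability that the origin lies in a level-$n$ supertile of type $a$ is positive and independent of $n$. Given this event, the position of the origin in the supertile is uniform. If $L=\theta^n\ell_a$ is its length, then (A.1) gives
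$$o_n(a)\le\frac CL\int_{-L}^L\mathbb E|\Phi(s)|\,ds+C\le C\theta^{n/2}.$$

Let $I$ be a supertile of level $n$, and let $I'\subset I$ be one of level $n-1$. Their lengths are comparable, so the means of $\Phi$ over $I$ and $I'$ differ by at most $C\theta^{n/2}$. Sum this estimate along the nested supertiles at either end of $I$. It follows that $\Phi$, at either endpoint, is within $C\theta^{n/2}$ of its mean over $I$. Thus $f_n=O(\theta^{n/2})$.

Now suppose $M$ has no eigenvalue of modulus $\sqrt\theta$. The bounded vectors $x_n=\theta^{-n/2}f_n$ satisfy
$$x_{n+1}=x_n\,\theta^{-1/2}M+O(\theta^{-n/2}),$$
and $\theta^{-1/2}M$ has no eigenvalue on the unit circle. The contracting component of $x_n$ tends to zero by forward iteration. The expanding component tends to zero by backward iteration and boundedness. So $f_n=o(\theta^{n/2})$.

The interval $[0,s]$ is a union of two pieces of tiles and boundedly many supertiles of each level $n\le\log_\theta s+C$. Hence
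$$|\Phi(s)|\le C\sum_{n\le\log_\theta s+C}(|f_n|+1)=o(\sqrt s),$$
uniformly in the tiling. This contradicts (A.1). ∎
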